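\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exemple}[theo]{Example}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\ZC}{\mathcal{Z}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Leaf closures in Calogero-Moser spaces]{Leaf closures in Calogero-Moser spaces\\ of type $G(\ell,1,n)$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, directly from the defining relations of the rational Cherednik algebra, that for $a\ne0$ every leaf closure in a Calogero-Moser space of type $G(\ell,1,n)$ is a Calogero-Moser space of type $G(\ell,1,r)$. The rank $r$ and the new parameter are read off from the poles of one rational function. No quiver varieties or root systems are needed.
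\end{abstract}

\maketitle

\section{Introduction}

Consider a Calogero-Moser space of type $G(\ell,1,n)$ whose parameter $a$, attached to the transpositions, is nonzero. Maksimau \cite{Mak} proved that the closure of any symplectic leaf has as its normalization a Calogero-Moser space of type $G(\ell,1,r)$ with $0\leqslant r\leqslant n$, as conjectured by Bonnaf\'e \cite{Bon}. Bellamy, Maksimau and Schedler \cite{BMS} extended this to all wreath products and showed that, for $a\ne0$, the closures are already normal. Theorem \ref{thm:main} below recovers both statements for $G(\ell,1,n)$, with an isomorphism that is Poisson and $\C^\times$-equivariant.

The earlier proofs identify the Calogero-Moser space with a quiver variety. They then use the description of its leaves by representation type, Crawley-Boevey's theorems on simple modules and on decompositions \cite{CB,CB2}, and reflection isomorphisms \cite{Lus}. We use none of this. Our only inputs are the Poincar\'e-Birkhoff-Witt theorem and the two basic facts stated at the end of \S\ref{sub:CM}.

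The idea is as follows. Let $A(z)$ be the polynomial whose roots are the Dunkl-Opdam elements, and let $P(z)$ be the polynomial of degree $\ell$ that encodes the parameters other than $a$. A Poisson bracket identity shows that, at the generic point of a leaf, the function
\[
\Psi(z)=P(z)\,\frac{A(z-a)A(z+a)}{A(z)^2}
\]
has at most double poles, all at roots of $A$ that vary along the leaf. The constant roots can therefore be absorbed into $P$, and this gives the new parameter. The other $r$ roots form half of a coordinate system in which the formulas are exactly those of rank $r$.

The material of \S2 is essentially known, and we include proofs to keep the argument complete. The elements $u_i$ are due to Dunkl and Opdam \cite{DO}. Their relations can be found in \cite{Web}, and the centrality of their symmetric polynomials in \cite{Mar}. The device of working with $x_1,y_1$ on $G(\ell,1,n-1)$-invariants comes from \cite[\S11]{EG}. The Poisson generators are those of Kodera and Nakajima \cite{KN}, see also \cite{BEF}. Proposition \ref{prop:brackets} and the coordinates of \S\ref{sub:closures} are classical versions of the Yangian relations and difference operators of \cite{KN}. Our contribution is the pole count of \S3 and its application to leaves. A related viewpoint is taken by Webster \cite{Web2}, who studies leaves of Coulomb branches through their images under the integrable system.

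\section{Preliminaries on Cherednik algebras}

\subsection{Calogero-Moser space}\label{sub:CM}

Fix $\ell,n\geqslant1$ and a primitive $\ell$-th root of unity $\zeta$. Let $W=G(\ell,1,n)$ act on $V=\C^n$. Let $x_1,\dots,x_n$ be the coordinates, and define $y_i\in V$ by $\langle y_i,x_j\rangle=\delta_{ij}/\ell$. The reflections of $W$ are the $t_i^p$ for $0<p<\ell$, where $t_i$ multiplies $y_i$ by $\zeta$, and the involutions $s_{ij}^\xi$ with hyperplane $x_i=\xi x_j$, where $\xi^\ell=1$. Write $t=t_1$, $s_{ij}=s_{ij}^1$ and $s_i=s_{i,i+1}$.

Let $c$ be a conjugation-invariant function on the reflections. As in \cite{Mak}, it is encoded by
\[
a=c_{s_1},\qquad k_j=\frac1\ell\sum_{p=1}^{\ell-1}\zeta^{p(1-j)}c_{t^p}\quad(j\in\Z/\ell\Z).
\]
The $k_j$ can be any complex numbers with sum zero. We put $P(z)=\prod_j(z+k_j)$, and we assume throughout that $a\ne0$. For $n=1$ there is no transposition, and $a$ may be any nonzero number. In rank $0$, a Calogero-Moser space means a point.

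Let $\Hb$ be the quotient of $\C[\hbar]\otimes T(V\oplus V^*)\rtimes W$ by the relations $[x_i,x_j]=[y_i,y_j]=0$ and
\[
[y_i,x_j]=\hbar\langle y_i,x_j\rangle+\sum_s(1-\det s)\,c_s\,
\frac{\langle y_i,\alpha_s\rangle\langle\alpha_s^\vee,x_j\rangle}{\langle\alpha_s^\vee,\alpha_s\rangle}\,s ,
\]
where $s$ runs over the reflections, with root $\alpha_s\in V^*$ and coroot $\alpha_s^\vee\in V$. Explicitly,
\begin{equation}\label{eq:rel}
[y_i,x_i]=\frac\hbar\ell+\kappa_i'-\kappa_i+a\sum_{j\ne i}T_{ij},\qquad
[y_i,x_j]=-\frac a\ell\sum_\xi\xi^{-1}s_{ij}^\xi\quad(i\ne j),
\end{equation}
where
\[
\kappa_i=\frac1\ell\sum_{p=1}^{\ell-1}\zeta^pc_{t^p}t_i^p,\qquad
\kappa_i'=\frac1\ell\sum_{p=1}^{\ell-1}c_{t^p}t_i^p,\qquad
T_{ij}=\frac1\ell\sum_\xi s_{ij}^\xi=\frac{s_{ij}}\ell\sum_{p=0}^{\ell-1}t_i^pt_j^{-p}.
\]

Put $H=\Hb/\hbar\Hb$ and let $Z$ be its centre. The \emph{Calogero-Moser space} is $\ZC_c=\Spec Z$. Its $\C^\times$-action comes from the grading $\deg x_i=1$, $\deg y_i=-1$. The Poincar\'e-Birkhoff-Witt theorem \cite[Theorem 1.3]{EG} says that $\Hb$ is $\C[\hbar]$-free and that, for the filtration by total degree in the $x_i$ and $y_i$, we have
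\[
\gr H=S\rtimes W,\qquad S=\C[x_1,\dots,x_n,y_1,\dots,y_n].
\]
In particular, $x_1$ is not a zero divisor in $H$. If $q\in\Hb$ is central modulo $\hbar$, then $\hbar^{-1}[q,-]$ induces a derivation $D_q$ of $H$. Its restriction to $Z$ is, by definition, the Poisson bracket $\{q,-\}$.

We use two further facts. First, $\ZC_c$ is irreducible and normal \cite[Lemma 3.5]{EG}. Second, the closure of a symplectic leaf is defined by a prime Poisson ideal of $Z$ \cite[\S3]{BG}.

\subsection{Dunkl-Opdam elements}

Let $\gamma\in W$ be the cyclic permutation $i\mapsto i+1$. With the convention $u_0=u_n$, set
\[
u_i=x_iy_i-\kappa_i+a\sum_{j<i}T_{ij},\qquad v_i=\gamma u_{i-1}\gamma^{-1}\qquad(1\leqslant i\leqslant n).
\]
We abbreviate $x_1,y_1,u_1,v_1$ to $x,y,u,v$. From the definitions and \eqref{eq:rel} we get
\begin{equation}\label{eq:v}
v=u+a\sum_{j>1}T_{1j}=yx-\kappa_1'-\hbar/\ell,\qquad v_i=u_i-aT_{1i}\quad(i>1).
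\end{equation}
The $u_i$ commute with the $t_j$, and $s_i$ commutes with $u_j$ for $j\ne i,i+1$. Moreover, $u_{i+1}=s_iu_is_i+aT_{i,i+1}$. In terms of the idempotent $\pi_i=s_iT_{i,i+1}$, which commutes with $s_i$ and with all $u_j$, this reads
\begin{equation}\label{eq:hecke}
s_iu_i=u_{i+1}s_i-a\pi_i,\qquad s_iu_{i+1}=u_is_i+a\pi_i .
\end{equation}

\begin{lem}\label{lem:DO}
The following statements hold in $\Hb$.

$(a)$ We have $u_ix=x(v_i+\delta_{i1}\hbar/\ell)$ and $yu_i=(v_i+\delta_{i1}\hbar/\ell)y$.

$(b)$ The $u_i$ commute with each other, and their symmetric polynomials commute with $W$.
\end{lem}

\begin{proof}
For $i=1$, part $(a)$ follows from \eqref{eq:v}, because $\kappa_1x=x\kappa_1'$ and $y\kappa_1=\kappa_1'y$. For $i>1$, the relations \eqref{eq:rel} give $[v_i,x]=x_i[y_i,x]=-aT_{1i}x$ and $[y,v_i]=[y,x_i]y_i=-ayT_{1i}$, which is $(a)$ again.

By $(a)$, each $u_j$ with $j>1$ commutes with $xy$, hence with $u_1$. If $j>i+1$ and $u_j$ commutes with $u_i$, then it commutes with $u_{i+1}=s_iu_is_i+aT_{i,i+1}$. So all the $u_i$ commute. Finally, by \eqref{eq:hecke}, $s_i$ commutes with $u_i+u_{i+1}$ and with $u_iu_{i+1}$.
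\end{proof}

\subsection{Poisson generators}

For $f\in\C[z]$, set
\[
p[f]=\sum_if(u_i),\qquad E=\sum_ix_i^\ell,\qquad F=\sum_iy_i^\ell .
\]
These elements commute with $W$. In particular, $p[f]=\sum_if(v_i)$, so Lemma \ref{lem:DO} gives $[p[f],x]=x\Delta$ and $[p[f],y]=-\Delta y$, where $\Delta=f(v+\hbar/\ell)-f(v)$. Since $x$, $y$ and $W$ generate $H$, the element $p[f]$ is central in $H$, and
\begin{equation}\label{eq:Dp}
D_{p[f]}(x)=\ell^{-1}f'(u)x,\qquad D_{p[f]}(y)=-\ell^{-1}yf'(u),\qquad D_{p[f]}(u)=0 .
\end{equation}
For $\varphi\in\C[V]$, the Leibniz rule shows that $[y_i,\varphi]-\hbar\,\partial_{y_i}\varphi$ is a linear combination of the elements $\alpha_s^{-1}(s(\varphi)-\varphi)s$. It vanishes if $\varphi$ is invariant, and the same holds with $V$ and $V^*$ exchanged. So $E$ and $F$ are central in $H$, and
\begin{equation}\label{eq:DE}
D_E(x_i)=0,\qquad D_E(y_i)=-x_i^{\ell-1},\qquad D_F(x_i)=y_i^{\ell-1},\qquad D_F(y_i)=0 .
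\end{equation}
All these derivations vanish on $W$. Put $e=|W|^{-1}\sum_{w\in W}w$.

\begin{lem}\label{lem:gen}
The Poisson algebra $Z$ is generated by $E$, $F$ and the $p[f]$. The map $Z\to eHe$, $b\mapsto be$, is bijective.
\end{lem}

\begin{proof}
Let $Z'$ be the Poisson subalgebra generated by these elements. We have $\gr Z'\subset\gr Z\subset S^W$, since $S^W$ is the centre of $\gr H$. The algebra $S^W$ consists of the symmetric tensors in $B^{\otimes n}$, where $B=\C[x^\ell,xy,y^\ell]\subset S$. It is spanned by the $b^{\otimes n}$ with $b\in B$. So, by Newton's identities, it is generated by the sums
\[
\sum_ix_i^{j+m\ell}y_i^{j},\qquad\sum_ix_i^{j}y_i^{j+m\ell}\qquad(j,m\geqslant0).
\]
By \eqref{eq:DE}, these are nonzero multiples of the symbols of $D_E^m(p[z^{j+m}])$ and $D_F^m(p[z^{j+m}])$. Hence $\gr Z'=\gr Z=S^W$ and $Z'=Z$. The map $b\mapsto be$ is bijective because its associated graded map $S^W\to e(S\rtimes W)e$ is.
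\end{proof}

\subsection{Brackets of the generators}

From now on we work in $H$. For $h\in H$, define $\tau(h)\in Z$ by $\tau(h)e=n\,ehe$. Then $\tau(h)$ depends only on $he$, and we have $n\,\tau(heh')=\tau(h)\tau(h')$. We also have $\{q,\tau(h)\}=\tau(D_qh)$ when $q$ is $E$, $F$ or $p[f]$. For $g\in\C[z]$, set
\[
E[g]=\tau\bigl(g(u)x^\ell\bigr),\qquad F[g]=\tau\bigl(y^\ell g(u)\bigr),
\]
so that $E[1]=E$ and $F[1]=F$. Set also
\[
A(z)=\prod_i(z-u_i)\in Z[z],\qquad\Psi(z)=P(z)\,\frac{A(z-a)A(z+a)}{A(z)^2}.
\]
Fractions are expanded at $z=\infty$, and $\Res$ denotes the coefficient of $z^{-1}$.

Let $W'\subset W$ be the stabilizer of $x$. For $m\in\Z/\ell\Z$, let $M_m$ be the space of all $h\in H$ such that $th=\zeta^mh$ and $wh=h$ for $w\in W'$. Then $e\in M_0$, $xM_m\subset M_{m-1}$ and $yM_m\subset M_{m+1}$. Both $u$ and $v$ preserve each $M_m$.

\begin{lem}\label{lem:M0}
The following identities hold for left multiplication on $M_0$:
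\[
v=u-a+ane,\qquad ux^m=x^mv\ \ (1\leqslant m\leqslant\ell),\qquad uy^m=y^mu\ \ (0\leqslant m<\ell),\qquad x^\ell y^\ell=P(u).
\]
\end{lem}

\begin{proof}
The element $T_{1j}$ acts as $s_{1j}$ on $M_0$ and as zero on the other $M_m$. Also, $1+\sum_{j>1}s_{1j}$ acts on $M_0$ as $ne$. So \eqref{eq:v} gives the first identity, and shows that $v=u$ on $M_m$ for $m\ne0$. The next two identities then follow by induction on $m$ from $ux=xv$ and $vy=yu$. Finally, $xy=u+\kappa_1$ acts on $M_m$ as $u+k_{-m}$. Hence $x^{m+1}y^{m+1}=x^my^m(u+k_{-m})$ on $M_0$ for $0\leqslant m<\ell$.
\end{proof}

\begin{lem}\label{lem:resolvent}
Put $G=\tau((z-u)^{-1})$ and $\widetilde G=\tau((z-v)^{-1})$. Then
\[
1-aG=\frac{A(z-a)}{A(z)},\qquad1+a\widetilde G=\frac{A(z+a)}{A(z)}.
\]
\end{lem}

\begin{proof}
Put $R_i=(z-u_i)^{-1}$. Since $s_ie=\pi_ie=e$, the relations \eqref{eq:hecke} give $s_iR_ie=R_{i+1}(1-aR_i)e$ and $s_iR_{i+1}e=R_i(1+aR_{i+1})e$. By induction,
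\[
s_{i-1}\cdots s_1R_1e=R_i\prod_{j<i}(1-aR_j)\,e,\qquad s_i\cdots s_{n-1}R_ne=R_i\prod_{j>i}(1+aR_j)\,e .
\]
Multiply on the left by $ae$ and sum over $i$. The right-hand sides telescope, and we obtain
\[
a\tau(R_1)=1-\prod_j(1-aR_j),\qquad a\tau(R_n)=\prod_j(1+aR_j)-1 .
\]
This proves the lemma, because $v$ is $W$-conjugate to $u_n$.
\end{proof}

\begin{prop}\label{prop:brackets}
For $f,g\in\C[z]$ we have $\{p[f],p[g]\}=0$ and
\begin{gather}
\{p[f],E[g]\}=E[f'g],\qquad\{p[f],F[g]\}=-F[f'g],\label{eq:pE}\\
\{E,F[g]\}=a^{-2}\Res\bigl(g\Psi\bigr).\label{eq:EF}
\end{gather}
\end{prop}

\begin{proof}
The first equality holds because the $u_i$ commute in $\Hb$. By \eqref{eq:Dp} and Lemma \ref{lem:M0}, on $M_0$ we have
\[
D_{p[f]}(x^\ell)=\frac1\ell\sum_{m=1}^{\ell}x^{\ell-m}f'(u)x^m=f'(u)x^\ell,\qquad
D_{p[f]}(y^\ell)=-\frac1\ell\sum_{m=0}^{\ell-1}y^{\ell-m}f'(u)y^m=-y^\ell f'(u).
\]
This gives \eqref{eq:pE}.

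Next, $D_E(u)=-x^\ell$ by \eqref{eq:DE}. So Lemma \ref{lem:M0} yields
\[
D_E(u^N)e=-x^\ell\sum_{i+j=N-1}v^iu^je=-x^\ell\Res\bigl(z^N(z-v)^{-1}(z-u)^{-1}\bigr)e .
\]
Apply $D_E$ to the identity $x^\ell y^\ell g(u)e=(Pg)(u)e$ and cancel $x^\ell$. We get
\[
\{E,F[g]\}=-\Res(gP\Gamma),\qquad\text{where }\Gamma=\tau\bigl((z-v)^{-1}(z-u)^{-1}\bigr).
\]
On $M_0$ we have $(z-v)^{-1}-(z-u)^{-1}=(z-v)^{-1}(ane-a)(z-u)^{-1}$. Applying $\tau$ gives $\widetilde G-G=a\widetilde GG-a\Gamma$. By Lemma \ref{lem:resolvent}, this means that
\[
a^2\Gamma=1-(1+a\widetilde G)(1-aG)=1-\Psi/P ,
\]
and \eqref{eq:EF} follows.
\end{proof}

\section{Symplectic leaves}

Fix a prime Poisson ideal $I$ of $Z$, and let $K$ be an algebraic closure of the fraction field of $Z/I$. In characteristic zero derivations extend uniquely to algebraic extensions, so the Poisson bracket extends uniquely to $K$. We keep the same notation for elements of $Z$ and their images in $K$.

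\subsection{Poles of $\Psi$}

For $\omega\in K$, let $m_\omega\geqslant0$ be its multiplicity as a root of $A\in K[z]$. Then $p[f]=\sum_\omega m_\omega f(\omega)$. The roots of $A$ Poisson commute, because its coefficients do. For each root $\omega$, set
\[
E_\omega=m_\omega\{\omega,E\},\qquad F_\omega=-m_\omega\{\omega,F\}.
\]
Both vanish if $\omega\in\C$. In the next lemma, the sums run over the distinct roots of $A$.

\begin{lem}\label{lem:fractions}
$(a)$ We have $E[g]=\sum_\omega g(\omega)E_\omega$ and $F[g]=\sum_\omega g(\omega)F_\omega$.

$(b)$ For roots $\omega$ and $\eta$, we have $m_\eta\{\eta,E_\omega\}=\delta_{\eta\omega}E_\omega$ and $m_\eta\{\eta,F_\omega\}=-\delta_{\eta\omega}F_\omega$.

$(c)$ Modulo $K[z]$, we have
\[
a^{-2}\Psi(z)\equiv\sum_\omega\left(\frac{\{E,F_\omega\}}{z-\omega}-\frac{E_\omega F_\omega}{m_\omega(z-\omega)^2}\right).
\]
\end{lem}

\begin{proof}
By \eqref{eq:pE}, $E[f']=\{p[f],E\}=\sum_\omega f'(\omega)E_\omega$, and likewise for $F$. This is $(a)$. Substituting $(a)$ back into \eqref{eq:pE} gives
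\[
\sum_{\eta,\omega}f'(\eta)g(\omega)\,m_\eta\{\eta,E_\omega\}=\sum_\omega f'(\omega)g(\omega)E_\omega
\]
for all $f$ and $g$, and likewise for $F$. Vandermonde matrices are invertible, so $(b)$ follows. By \eqref{eq:EF} and $(a)$,
\[
a^{-2}\Res(g\Psi)=\sum_\omega\Bigl(g(\omega)\{E,F_\omega\}-g'(\omega)\,m_\omega^{-1}E_\omega F_\omega\Bigr).
\]
So the two sides of $(c)$ have the same coefficient of $z^{-j-1}$ for every $j\geqslant0$.
\end{proof}

Let $\omega_1,\dots,\omega_r$ be the distinct roots of $A$ that do not lie in $\C$. Let $A_0\in\C[z]$ be the product of the factors $(z-\omega)^{m_\omega}$ with $\omega\in\C$. Put
\[
Q(z)=P(z)\,\frac{A_0(z-a)A_0(z+a)}{A_0(z)^2}.
\]
The next lemma is the key step.

\begin{lem}\label{lem:poles}
$(a)$ Each $\omega_i$ is a simple root of $A$, and $\omega_i-\omega_j\notin\C$ for $i\ne j$.

$(b)$ We have $Q(z)=\prod_{j\in\Z/\ell\Z}(z+k_j')$ for some complex numbers $k'_j$ with sum zero.
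\end{lem}

\begin{proof}
Let $\omega$ be a pole of $\Psi$. By Lemma \ref{lem:fractions}$(c)$, it has order at most $2$ and $F_\omega\ne0$. By Lemma \ref{lem:fractions}$(b)$, the derivation $\{-,F_\omega\}$ kills every root except $\omega$, and it does not kill $\omega$. Hence:
\begin{equation}\label{eq:alone}
\text{a pole $\omega$ of $\Psi$ is not in $\C$, and it is the only root of $A$ in $\omega+\C$.}
\end{equation}

Fix $i$. Since $a\ne0$, we can choose $\omega\in\omega_i+a\Z$ such that $m_\omega$ is maximal and $m_{\omega+a}<m_\omega$. We have $P(\omega)\ne0$ because $\omega\notin\C$. So $\Psi$ has at $\omega$ a pole of order $2m_\omega-m_{\omega-a}-m_{\omega+a}>0$. By \eqref{eq:alone}, we have $\omega=\omega_i$, no other root lies in $\omega_i+\C$, and the order of the pole is $2m_\omega$. Thus $m_\omega=1$, which proves $(a)$.

With $\phi(z)=1-a^2/z^2$, we can now write
\begin{equation}\label{eq:Psi}
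\Psi(z)=Q(z)\prod_{i=1}^r\phi(z-\omega_i).
\end{equation}
At a point of $\C$, the factors $\phi(z-\omega_i)$ are finite and nonzero, and $\Psi$ is regular by \eqref{eq:alone}. So $Q\in\C(z)$ has no poles, that is, it is a polynomial. Finally, $Q/P$ is a product of translates of $\phi$, so $Q/P=1+O(z^{-2})$. This gives $(b)$.
\end{proof}

\subsection{Closures of leaves}\label{sub:closures}

Write $E_i=E_{\omega_i}$ and $F_i=F_{\omega_i}$.

\begin{coro}\label{coro:determined}
For fixed $a$, the Poisson algebra $Z/I$ is determined up to isomorphism by the pair $(r,Q)$. In particular, it does not otherwise depend on $n$, $c$ or $I$.
\end{coro}

\begin{proof}
Comparing the double poles in Lemma \ref{lem:fractions}$(c)$ and in \eqref{eq:Psi}, we get
\begin{equation}\label{eq:EiFi}
E_iF_i=Q(\omega_i)\prod_{j\ne i}\phi(\omega_i-\omega_j)\ne0 .
\end{equation}
By \eqref{eq:EF}, the element $\{E,F\}=\sum_{i,j}\{E_i,F_j\}$ is a polynomial in the roots of $A$, so it is killed by all the $\{\omega_m,-\}$. On the other hand, $\{\omega_m,-\}$ multiplies $\{E_i,F_j\}$ by $\delta_{mi}-\delta_{mj}$. For $i\ne j$, these systems of eigenvalues are nonzero and pairwise distinct. Hence $\{E_i,F_j\}=0$ for $i\ne j$. Bracketing $E_i$ with the expression \eqref{eq:EiFi} for $E_jF_j$ now determines $\{E_i,E_j\}$. Altogether,
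\begin{equation}\label{eq:coordinates}
\{\omega_i,\omega_j\}=0,\qquad\{\omega_i,E_j\}=\delta_{ij}E_j,\qquad
\{E_i,E_j\}=-\frac{\phi'}{\phi}(\omega_i-\omega_j)\,E_iE_j\quad(i\ne j).
\end{equation}
The matrix of brackets of the $2r$ elements $\omega_i,E_i$ is invertible, since $E_i\ne0$. So these elements are algebraically independent over $\C$: otherwise, bracketing with them a relation of minimal degree would show that all its partial derivatives are relations too.

Thus $\C(\omega_1,\dots,\omega_r,E_1,\dots,E_r)$ is a field of rational functions in $2r$ variables, with the bracket \eqref{eq:coordinates}. The $F_i$ are given in it by \eqref{eq:EiFi}. The element $p[f]$ differs from $\sum_if(\omega_i)$ by a constant. So, by Lemma \ref{lem:gen}, $Z/I$ is the Poisson subalgebra of this field generated by
\[
\sum_{i=1}^rE_i,\qquad\sum_{i=1}^rF_i,\qquad\sum_{i=1}^rf(\omega_i)\quad(f\in\C[z]).
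\]
This description involves only $a$, $r$ and $Q$.
\end{proof}

\begin{theo}\label{thm:main}
Let $\mathfrak L$ be a symplectic leaf of a Calogero-Moser space $\ZC_c$ of type $G(\ell,1,n)$ with $a\ne0$. Then $\overline{\mathfrak L}$ is isomorphic to a Calogero-Moser space $\ZC_{c'}$ of type $G(\ell,1,r)$, for some $0\leqslant r\leqslant n$, by a $\C^\times$-equivariant Poisson isomorphism. In particular, $\overline{\mathfrak L}$ is normal, and its normalization is $\ZC_{c'}$.
\end{theo}

\begin{proof}
Let $I$ be the ideal of $\overline{\mathfrak L}$ and let $(r,Q)$ be the associated pair. If $r=0$, then $Z/I=\C$ and $\overline{\mathfrak L}$ is a point. Assume $r\geqslant1$. Let $c'$ be the parameter for $G(\ell,1,r)$ given by $a$ and by the numbers $k_j'$ of Lemma \ref{lem:poles}. Its polynomial $P$ is $Q$.

Apply the constructions of this section to the zero ideal of $\C[\ZC_{c'}]$. There $A$ has no root $\lambda\in\C$, because $A(\lambda)$ has the nonzero symbol $\pm\prod_ix_iy_i$. So $A_0=1$, and the associated pair is again $(r,Q)$. Corollary \ref{coro:determined} gives a Poisson isomorphism $Z/I\simeq\C[\ZC_{c'}]$.

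By \eqref{eq:Dp}, on both sides the grading is the eigenspace decomposition of the derivation $\ell\{p[z],-\}=\ell\{\sum_i\omega_i,-\}$. So the isomorphism is $\C^\times$-equivariant. The last assertion holds because $\ZC_{c'}$ is normal.
\end{proof}

\begin{rema}\label{rem:parameters}
The proof computes the new parameter. If $A_0$ is the factor of $A$ formed by the roots that are constant on $\mathfrak L$, then
\[
r=n-\deg A_0,\qquad a'=a,\qquad\prod_j(z+k_j')=\frac{A_0(z-a)A_0(z+a)}{A_0(z)^2}\,\prod_j(z+k_j).
\]
The fraction has as many zeros as poles in each coset of $a\Z$, so $k_j'\in k_j+a\Z$ after renumbering. Comparing the coefficients of $z^{-2}$ in $\log(Q/P)$ gives $\sum_j\bigl((k'_j)^2-k_j^2\bigr)=2a^2(n-r)$. For the separate question of which leaves occur, we refer to \cite{Mak,BMS}.
\end{rema}

\begin{exemple}
Take $\ell=2$ and $k_0=-k_1=ma/2$ with $m\in\Z$. By Remark \ref{rem:parameters}, every leaf closure has $k_0'=(m+2j)a/2$ and $r=n-j(j+m)$ for some integer $j$. This agrees with the formulas for type $B$ in \cite[\S1]{BMS}.
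\end{exemple}

\end{document}
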